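\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,times,mdframed,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.2em}
\setlist{nosep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ymax}{y_{\max}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lin}{\mathcal{L}_{\mathrm{in}}}
\newcommand{\Lout}{\mathcal{L}_{\mathrm{out}}}

\title{Prize-Collecting TSP with factor $3/2$ on the length\\ and $4/3$ on the penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}

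\begin{document}
\maketitle

\begin{abstract}
In the metric prize-collecting traveling salesperson problem (PCTSP), one minimizes the length of a tour plus the penalties of the vertices it misses. Alimi recently obtained a $3/2$-approximation relative to the natural linear programming relaxation. We give a deterministic algorithm that keeps the factor $3/2$ on the length of every feasible LP solution and loses only $4/3$ on its penalties. As a consequence, every $(3/2-\varepsilon)$-approximation for metric TSP, LP-relative or not, yields a $(3/2-\Omega(\varepsilon^2))$-approximation for PCTSP. Alimi's reduction requires an LP-relative algorithm and saves $\Omega(\varepsilon^3)$. Our main tool is an exchange argument in which the vertices reached by the parity correction of one tour serve as extra roots for a second tour.
\end{abstract}

\section{Introduction}

The metric traveling salesperson problem (TSP) asks for a shortest cycle through all points of a finite metric space. In many routing applications a request can also be declined at a price. This leads to the following generalization.

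\begin{mdframed}
\textbf{Prize-Collecting TSP (PCTSP):} The input is a complete graph $G=(V,E)$, metric lengths $c\in\mathbb{Q}_{\ge0}^E$, a root $r\in V$, and penalties $\pi\in\mathbb{Q}_{\ge0}^V$ with $\pi_r=0$. Among the cycles $C=(V_C,E_C)$ with $r\in V_C$, find one of minimum value
\[
\val(C)\coloneqq c(E_C)+\pi(V\setminus V_C)\enspace.
\]
\end{mdframed}

The root alone counts as a cycle, and so does an edge traversed twice. TSP is the special case of very large penalties. For TSP, the algorithm of Christofides~\cite{Chr76} and Serdyukov~\cite{Ser78} has ratio $3/2$, even relative to the Held--Karp relaxation~\cite{Wol80}. Karlin, Klein, and Oveis Gharan~\cite{KKO21,KKO22,KKO23} reached $3/2-10^{-36}$, deterministically and LP-relative, and Gurvits, Klein, and Leake~\cite{GKL24} reached $3/2-10^{-34}$ with a randomized algorithm. Guarantees for PCTSP are usually measured against the relaxation
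\begin{equation}\tag{LP}\label{eq:LP}
\begin{array}{rrcll}
\min & \multicolumn{4}{l}{c^\top x+\pi^\top(1-y)}\\[2pt]
& x(\delta(S)) &\ge& 2y_v & \forall S\subseteq V\setminus\{r\},\ v\in S\\
& y_r &=& 1\\
& x &\ge& 0\\
& y &\in& [0,1]^V\enspace,
\end{array}
\end{equation}
where $\delta(S)$ is the set of edges with exactly one end in $S$. Blauth and N\"agele~\cite{BN23} also impose degree constraints. We do not need them, and our upper bounds apply to their relaxation as well.

Threshold rounding gives ratio $5/2$~\cite{BGSW93}, and the primal-dual method of Goemans and Williamson~\cite{GW95} gives $2$. Archer, Bateni, Hajiaghayi, and Karloff~\cite{ABHK11} went below $2$, and Goemans~\cite{Goe09} obtained $1.915$. Decomposing LP solutions into trees then led to the LP-relative ratios $1.774$ of Blauth and N\"agele~\cite{BN23}, $1.599$ of Blauth, Klein, and N\"agele~\cite{BKN24}, and $1.556$ of Li~\cite{Li26a}. Most recently, Alimi~\cite{Ali26} returned to the primal-dual method and computed a cycle of value at most $\frac32c^\top x+\frac32\pi^\top(1-y)$. He also showed that an LP-relative $(3/2-\varepsilon)$-approximation for TSP gives an LP-relative $(3/2-\varepsilon^3/16)$-approximation for PCTSP, which results in the ratio $3/2-10^{-108}/16$.

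\subsection{Our results and contributions}

Any decrease in the coefficient of $c^\top x$ carries over to TSP. The coefficient of the penalty term faces no such obstacle. Our main result lowers it while keeping the Christofides--Serdyukov factor on the length.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm for PCTSP whose output $C$ satisfies
\[
\val(C)\le\frac32\,c^\top x+\frac43\,\pi^\top(1-y)
\]
for every feasible solution $(x,y)$ of \eqref{eq:LP}.
\end{theorem}

Thus, if penalties make up a fraction $\tau$ of the value of an optimal solution, fractional or integral, we are within a factor $3/2-\tau/6$ of that value. The algorithm does not solve the relaxation. If it is given a fractional solution, it can do better at each vertex.

\begin{theorem}\label{thm:rounding}
Given a feasible solution $(x,y)$ of \eqref{eq:LP}, one can deterministically compute in polynomial time a cycle $C$ through $r$ with
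\[
\val(C)\le\frac32\,c^\top x+\sum_{v\in V}\frac{4}{4-y_v}\cdot\pi_v(1-y_v)\enspace.
\]
\end{theorem}

This has two consequences. The first is a probabilistic form of the rounding. The second interpolates between Theorem~\ref{thm:main} and the coefficients $(2,1)$ of~\cite{GW95}.

\begin{corollary}\label{cor:distribution}
For every feasible $(x,y)$, there is a random cycle through $r$ of expected length at most $\frac32c^\top x$ that visits each vertex $v$ with probability at least $3y_v/(4-y_v)$.
\end{corollary}

\begin{corollary}\label{cor:curve}
For every rational $t\in[0,1]$, one can deterministically compute in polynomial time a cycle $C$ through $r$ such that, for every feasible $(x,y)$,
\[
\val(C)\le\frac{3+t^2}{2}\,c^\top x+\frac{4(3+t^2)}{(3+t)^2}\,\pi^\top(1-y)\enspace.
\]
\end{corollary}

For example, $t=1/2$ gives the coefficients $1.625$ and $52/49<1.062$.

Blauth, Klein, and N\"agele~\cite{BKN24} propose the goal of turning any approximation algorithm for TSP into an equally good one for PCTSP. The room that Theorem~\ref{thm:main} leaves on the penalties lets us transfer every improvement over $3/2$, regardless of how it is proved.

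\begin{theorem}\label{thm:transfer}
Let $\varepsilon\in(0,1/2]$ be rational.
\begin{enumerate}
\item A $(3/2-\varepsilon)$-approximation for TSP yields a $(3/2-\varepsilon^2/72)$-approximation for PCTSP.
\item A $(3/2-\varepsilon)$-approximation for TSP relative to the Held--Karp relaxation yields a $(3/2-\varepsilon^2/18)$-approximation for PCTSP relative to \eqref{eq:LP}.
\end{enumerate}
Both reductions are deterministic, and both also apply to guarantees in expectation.
\end{theorem}

Using the algorithm of~\cite{KKO23} in (ii) and that of~\cite{GKL24} in (i) gives the following.

\begin{corollary}
PCTSP has a deterministic LP-relative $(3/2-10^{-72}/18)$-approximation and a randomized $(3/2-10^{-70})$-approximation.
\end{corollary}

Our algorithm builds on the work of Alimi~\cite{Ali26}. We use his integrality theorem for joins with discounts, and his idea of completing $x/2$ to a fractional join by tree edges chosen through a random threshold. In his algorithm, a join earns a discount for entering a set outside the tree, and the penalties in that set are then saved by a doubled forest. The doubling is what leads to the coefficient $3/2$ on the penalties.

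The new step is to buy this forest only once, and for a \emph{second} solution. That solution corrects its own parities and may be disconnected. However, each of its stray components meets the first solution and can be handed over to it. We apply this recursively, and the cost of the detours cancels when the solutions are averaged.

We do not reach the two strongest statements one could hope for. One is a transfer from TSP without loss. The other is Theorem~\ref{thm:main} with $1$ in place of $4/3$, that is, a Lagrangian multiplier preserving $3/2$-approximation. The latter corresponds to visiting probability $y_v$ in Corollary~\ref{cor:distribution}, which we miss by $y_v(1-y_v)/(4-y_v)<0.072$.

\subsection{Further related work}

Prize-collecting tours go back to Balas~\cite{Bal89}, whose model also requires a minimum amount of collected prize. For the path version of TSP, Traub, Vygen, and Zenklusen~\cite{TVZ20} gave a reduction to TSP with arbitrarily small loss. Li~\cite{Li26b} found such a reduction from the path version of PCTSP to PCTSP, so the ratios above carry over to that problem, relative to its optimum and up to an arbitrarily small loss. The observation that a parity correction also provides connectivity is central to the work of Seb\H{o} and van Zuylen~\cite{SvZ19} and Li~\cite{Li26c} on Path TSP. There, the remaining components are attached by doubled edges.

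\subsection{Organization of the paper}

Section~\ref{sec:approach} describes the algorithm and derives Theorems~\ref{thm:main} and~\ref{thm:rounding} and their corollaries, assuming two lemmas. Section~\ref{sec:transfer} contains the reductions to TSP. The two lemmas are proved in Sections~\ref{sec:counting} and~\ref{sec:round}.

\section{Our approach}\label{sec:approach}

We construct a connected multigraph that contains $r$ and has even degrees, and shortcut an Euler tour of it. Edge sets may have multiplicities, and $+$ denotes their sum. For an edge set $F$, let $d_F(S)\coloneqq|F\cap\delta(S)|$, let $V[F]$ be the set of its endpoints, and let $\odd(F)$ be the set of its odd-degree vertices. Recall that $d_F(S)\equiv|S\cap\odd(F)|\pmod 2$. A multigraph $H=(V_H,E_H)$ may have isolated vertices, and we put $\val(H)\coloneqq c(E_H)+\pi(V\setminus V_H)$.

For $Q\subseteq V$ of even size, a \emph{$Q$-join} is an edge set $J$ with $\odd(J)=Q$. A \emph{fractional $Q$-join} is a vector $z\in\mathbb{R}_{\ge0}^E$ with $z(\delta(S))\ge1$ whenever $|S\cap Q|$ is odd.

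\subsection{Review of primal-dual growth and discounted joins}\label{sec:growth}

We use the growth procedure of~\cite{GW95}, in the variant where the component of the root keeps growing (see~\cite{ABHK11,Ali26}). Its input is a vector of \emph{budgets} $\beta\in\mathbb{Q}_{\ge0}^V$ with $\beta_r=0$. It maintains a partition of $V$ into \emph{components}, starting from the singletons. Let $\cL$ be the family of all sets that occur as components. Each $S\in\cL$ carries two numbers $\lambda_S$ and $\mu_S$, initially zero. For $X\subseteq V$, write
\[
\Lambda(X)\coloneqq\sum_{S\in\cL\colon S\subseteq X}\lambda_S\enspace.
\]
A current component $S$ is \emph{active} if $r\in S$ or $\Lambda(S)<\beta(S)$. As time passes, $\lambda_S$ increases at unit rate for each active current component, and $\mu_S$ does so for each other current component. When an edge $e$ between two current components satisfies $\sum_{S\in\cL\colon e\in\delta(S)}\lambda_S=c_e$, we select $e$ and merge the two components. Simultaneous merges are handled one at a time. Since the component of $r$ is always active, the procedure ends with the single component $V$. It runs in polynomial time, and the selected edges form a spanning tree $M$.

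From now on, $\lambda$, $\mu$, and $\Lambda$ denote the final values. By construction, $\cL$ is laminar, each of its sets induces a subtree of $M$, and
\begin{align}
\sum_{S\in\cL\colon e\in\delta(S)}\lambda_S&\le c_e &&\text{for all $e\in E$, with equality for $e\in M$},\label{eq:load}\\
\Lambda(X)&\le\beta(X)&&\text{for all $X\subseteq V\setminus\{r\}$}.\label{eq:budget}
\end{align}
Indeed, the procedure maintains \eqref{eq:budget} for $X\in\cL$, and the general case follows by summing over the maximal members of $\cL$ inside $X$.

Call $S\in\cL$ \emph{dead} if $r\notin S$ and $\Lambda(S)=\beta(S)$. Every set with $\mu_S>0$ is dead. Call $K\subseteq V$ \emph{closed} if $V\setminus K$ is a union of dead sets. By laminarity these sets can be chosen disjoint, so \eqref{eq:budget} gives
\begin{equation}\label{eq:closed}
\Lambda(V\setminus K)=\beta(V\setminus K)\qquad\text{for every closed set $K$.}
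\end{equation}

Our first ingredient extracts from $M$ a forest for any set of roots. Its bound includes the quantity
\[
\sigma(F)\coloneqq\sum_{S\in\cL\colon d_F(S)\text{ odd}}\mu_S\enspace,
\]
which we later spend on parity correction. Note that $\sigma(F+F')\le\sigma(F)+\sigma(F')$. The proof is in Section~\ref{sec:counting}.

\begin{lemma}[Pruning lemma]\label{lem:prune}
Let $r\in R\subseteq V$. In polynomial time we can compute a closed set $K\supseteq R$ and a forest $(K,F)$ with exactly one vertex of $R$ in each tree, such that
\[
c(F)+\sigma(F)\le2\Lambda(V\setminus R)-2\Lambda(V\setminus K)\enspace.
\]
\end{lemma}

The second ingredient is Alimi's integrality theorem, which we use as a black box.

\begin{theorem}[{\cite[Theorem 6.1 and Section 6]{Ali26}}]\label{thm:alimi}
Let $\ell\in\mathbb{Q}_{\ge0}^E$, let $Q\subseteq V$ have even size, and let $\cR$ be a laminar family of vertex sets with rational weights $\lambda_S\ge0$. Suppose that each $S\in\cR$ is disjoint from $Q$ and is connected by the edges $e\subseteq S$ with $\ell_e=0$. Put
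\[
\Phi(w)\coloneqq\ell^\top w+\sum_{S\in\cR}\lambda_S\max\{w(\delta(S))-2,\,0\}\enspace.
\]
Then one can compute in polynomial time a $Q$-join $J$ that is a forest and whose incidence vector satisfies $\Phi(\chi^J)\le\Phi(z)$ for every fractional $Q$-join $z$.
\end{theorem}

We need it in the following form.

\begin{lemma}\label{lem:join}
Let $Q\subseteq K\subseteq V$ with $|Q|$ even. In polynomial time we can compute a $Q$-join $J$ that connects every vertex of $V[J]$ to $K$ and satisfies, for every fractional $Q$-join $z$,
\[
c(J)\le c^\top z-\sum_{S\in\cL\colon S\cap K=\emptyset}\lambda_S\min\{z(\delta(S)),2\}
+2\Big(\Lambda(V\setminus K)-\Lambda\big(V\setminus(K\cup V[J])\big)\Big)\enspace.
\]
\end{lemma}

\begin{proof}
Let $\cR\coloneqq\{S\in\cL\colon S\cap K=\emptyset\}$ and $\ell_e\coloneqq c_e-\sum_{S\in\cR\colon e\in\delta(S)}\lambda_S$. By \eqref{eq:load}, $\ell\ge0$. If $e\in M$ lies inside $S\in\cR$, then every member of $\cL$ separating the ends of $e$ is a subset of $S$, so $\ell_e=0$. Hence Theorem~\ref{thm:alimi} applies, with
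\[
\Phi(w)=c^\top w-\sum_{S\in\cR}\lambda_S\min\{w(\delta(S)),2\}\enspace.
\]
All leaves of the resulting forest $J$ are in $Q\subseteq K$, which gives the first claim. The difference $c(J)-\Phi(\chi^J)$ is at most twice the total weight of the sets in $\cR$ that meet $V[J]$. This is the last term of the bound.
\end{proof}

\subsection{Exchanging components between tours}

Suppose that we apply Lemma~\ref{lem:prune} with $R=\{r\}$ and correct the parities of the resulting tree by Lemma~\ref{lem:join}. For a set $S\in\cL$ outside the tree, the vector $\frac32x$ pays at least $3\lambda_S\max_{v\in S}y_v$ for crossing $\delta(S)$. The tree does not use its two thirds of this amount, and the join receives the last third as a discount. With budgets $\beta=\pi/3$, the total saved in this way covers $\pi_vy_v$ for all vertices $v$ outside the tree, which is what we need in order to drop them.

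What remains unpaid is the last term in Lemma~\ref{lem:join}. But if the vertices of $J$ become additional roots, the bound of Lemma~\ref{lem:prune} decreases by exactly this term. We therefore extend the tree by a forest with these roots and start over. The solutions obtained in later rounds need not be connected, and a backward pass repairs this.

\begin{mdframed}
\textbf{Algorithm 1.} \emph{Input:} a PCTSP instance and budgets $\beta$.
\begin{enumerate}[label=\arabic*.]
\item Run the growth procedure. Set $R_0\coloneqq\{r\}$.
\item For $i=0,1,2,\dots$:
\begin{enumerate}[label=(\alph*)]
\item Apply Lemma~\ref{lem:prune} to $R_i$ to get $(K_i,F_i)$. Let $B_i\coloneqq F_0+\dots+F_i$.
\item Apply Lemma~\ref{lem:join} to $Q=\odd(B_i)$ and $K=K_i$ to get $J_i$.
\item Let $R_{i+1}\coloneqq K_i\cup V[J_i]$, and let $A_i$ be the multigraph $(R_{i+1},B_i+J_i)$.
\item If $R_{i+1}=K_i$, set $m\coloneqq i$ and $H_m\coloneqq A_m$, and go to Step 3.
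\end{enumerate}
\item For $i=m-1,\dots,0$: let $Z_i$ be the union of the connected components of $H_{i+1}$ that are disjoint from $K_i$. Let $H_i$ be the one of $H_{i+1}-Z_i$ and $A_i+Z_i$ with smaller value.
\item Return the cycle obtained by shortcutting an Euler tour of $H_0$.
\end{enumerate}
\end{mdframed}

Here $H_{i+1}-Z_i$ arises by deleting the vertices and edges of $Z_i$, and $A_i+Z_i$ by adding them. The sets $K_0,\dots,K_m$ form a strictly increasing chain. So $V[B_i]\subseteq K_i$, as needed in Step 2(b), and $m<|V|$. In particular, the algorithm runs in polynomial time. The backward pass maintains the following property.

\begin{definition}
An \emph{$i$-solution} is a multigraph that contains $(K_i,B_i)$, has only even degrees, and has a vertex of $K_i$ in each connected component.
\end{definition}

By Lemma~\ref{lem:join}, $A_i$ is an $i$-solution. Its value is at most
\[
a_i\coloneqq c(B_i)+c(J_i)+\pi(V\setminus K_i)\enspace.
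\]
Since $(K_0,B_0)$ is a tree containing $r$, every $0$-solution is connected and contains $r$.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
For every $i\le m$, the multigraph $H_i$ is an $i$-solution. For $i<m$, we have
\[
\val(H_i)\le\tfrac12\big(a_i+\val(H_{i+1})\big)\enspace.
\]
\end{lemma}

\begin{proof}
We use backward induction, starting from $H_m=A_m$. Let $i<m$, and write $Z_i=(W,E_Z)$. Deleting the components that miss $K_i$ affects neither $(K_i,B_i)$ nor the remaining degrees. So $H_{i+1}-Z_i$ is an $i$-solution.

Each component of $Z_i$ contains a vertex of $K_{i+1}$. As $H_{i+1}$ contains $F_{i+1}$, the component contains a whole tree of $(K_{i+1},F_{i+1})$, and hence a vertex of $R_{i+1}$. In $A_i$, this vertex is connected to $K_i$. So $A_i+Z_i$ is an $i$-solution, too. Finally, since $W\cap K_i=\emptyset$,
\begin{align*}
\val(H_{i+1}-Z_i)&=\val(H_{i+1})-c(E_Z)+\pi(W)\enspace,\\
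\val(A_i+Z_i)&\le a_i+c(E_Z)-\pi(W)\enspace.
\end{align*}
The smaller of the two values is at most their average.
\end{proof}

To bound $a_i$, let
\[
s_i\coloneqq\Lambda(V\setminus K_i)-\Lambda(V\setminus R_{i+1})
\]
be the total weight of the sets outside $K_i$ that $J_i$ reaches. Note that $s_m=0$. For a feasible solution $(x,y)$ of \eqref{eq:LP}, define
\[
U\coloneqq\frac32\,c^\top x+\sum_{v\in V}\max\big\{4\beta_v(1-y_v),\ \pi_v-3\beta_vy_v\big\}\enspace.
\]
The next lemma says that each round pays for its own detours and is refunded for those of all earlier rounds. We prove it in Section~\ref{sec:round}.

\begin{lemma}\label{lem:round}
For every feasible $(x,y)$ and every $i\le m$, we have $a_i\le U+2s_i-2\sum_{j<i}s_j$.
\end{lemma}

Payments and refunds cancel in the backward pass.

\begin{theorem}\label{thm:budgets}
For any budgets $\beta$, Algorithm 1 returns in polynomial time a cycle $C$ through $r$ such that, for every feasible solution $(x,y)$ of \eqref{eq:LP},
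\[
\val(C)\le\frac32\,c^\top x+\sum_{v\in V}\max\big\{4\beta_v(1-y_v),\ \pi_v-3\beta_vy_v\big\}\enspace.
\]
\end{theorem}

\begin{proof}
We show by backward induction that $\val(H_i)\le U-2\sum_{j<i}s_j$. For $i=m$, this follows from Lemma~\ref{lem:round} and $s_m=0$. For $i<m$, Lemmas~\ref{lem:exchange} and~\ref{lem:round} give
\[
\val(H_i)\le\frac12\Big(U+2s_i-2\sum_{j<i}s_j\Big)+\frac12\Big(U-2\sum_{j\le i}s_j\Big)=U-2\sum_{j<i}s_j\enspace.
\]
Thus $\val(H_0)\le U$. Shortcutting keeps the vertex set of $H_0$ and does not increase the length.
\end{proof}

\subsection{Choosing the right budgets}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\beta\coloneqq\pi/3$. The two terms of the maximum in Theorem~\ref{thm:budgets} become $\frac43\pi_v(1-y_v)$ and $\pi_v(1-y_v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Take $\beta_v\coloneqq\pi_v/(4-y_v)$. Both terms of the maximum are then equal to $\pi_v\,g(y_v)$, where $g(\xi)\coloneqq4(1-\xi)/(4-\xi)$.
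\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:distribution}]
Assign to each cycle $C$ through $r$ the vector $(c(E_C),\chi^{V\setminus V_C})$. As $1-g(y_v)=3y_v/(4-y_v)$, we need a convex combination of these vectors that is componentwise at most $(\frac32c^\top x,(g(y_v))_{v\in V})$. If there is none, separation gives $w\ge0$ and $\pi'\ge0$ such that every such cycle satisfies
\[
w\cdot c(E_C)+\pi'(V\setminus V_C)>\frac32\,w\cdot c^\top x+\sum_{v\in V}\pi'_v\,g(y_v)\enspace.
\]
We may take $\pi'_r=0$. As the inequalities are strict, a small perturbation makes $w$, $\pi'$, and the feasible point $(x,y)$ rational. This contradicts Theorem~\ref{thm:rounding} for the lengths $w\cdot c$ and the penalties $\pi'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curve}]
Let $k\coloneqq8/(3+t)^2$ and $\alpha\coloneqq(3+t^2)/2$. Compute an optimal solution $(x^*,y^*)$ of \eqref{eq:LP} for the penalties $k\pi$. We use its optimality through scaling, as in~\cite{BN23}. For small $\eta>0$, multiplying $x^*$ and all values $y^*_v<1$ by $1+\eta$ preserves feasibility. This cannot decrease the objective, so
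\[
k\sum_{v\colon y_v^*<1}\pi_vy_v^*\le c^\top x^*\enspace.
\]
The function $g(\xi)=4-12/(4-\xi)$ is concave on $[0,1]$, and its tangent at $1-t$ gives
\[
g(\xi)\le\frac{4t^2}{(3+t)^2}\,\xi+\frac{4(3+t^2)}{(3+t)^2}\,(1-\xi)=\frac{t^2}{2}\,k\xi+\alpha k(1-\xi)\enspace.
\]
Apply Theorem~\ref{thm:rounding} to $(x^*,y^*)$ with the original penalties. Since $g(1)=0$, we get
\[
\val(C)\le\frac32\,c^\top x^*+\frac{t^2}{2}\,c^\top x^*+\alpha k\,\pi^\top(1-y^*)
\le\alpha\big(c^\top x+k\,\pi^\top(1-y)\big)
\]
for every feasible $(x,y)$, where the last step uses the optimality of $(x^*,y^*)$.
\end{proof}

\begin{remark}
The coefficient $4/3$ is tight for Algorithm 1 with $\beta=\pi/3$. Take a single edge $\{r,v\}$ of length $1$, with $\pi_v$ slightly above $3/2$. The algorithm visits $v$ at cost $2$, whereas staying at the root costs $\pi_v$.
\end{remark}

\section{From TSP to PCTSP at a quadratic loss}\label{sec:transfer}

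Both reductions return the better of the cycle $C_1$ from Theorem~\ref{thm:main} and a cycle $C_2$ computed by the given TSP algorithm on a suitable vertex set. In (i) we select this set by growth with large budgets, following~\cite{ABHK11}. In (ii) we use threshold rounding~\cite{BGSW93} with a random threshold, as in~\cite{Goe09}. If the TSP algorithm is randomized, the bounds on $\val(C_2)$ are to be read in expectation.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}\,(i)]
Let $C^*$ be an optimal cycle, with vertex set $V^*$, length $L$, and penalty $P$. Run the growth procedure with $\beta\coloneqq\pi/\varepsilon$, let $D$ be the union of all dead sets, and let $C_2$ be the output of the TSP algorithm on $V\setminus D$.

The cycle $C^*$ crosses every set that meets $V^*$ and misses $r$ at least twice. So \eqref{eq:load} gives $\Lambda(V\setminus\{r\})-\Lambda(V\setminus V^*)\le L/2$. Moreover, $\Lambda(V\setminus V^*)\le P/\varepsilon$ by \eqref{eq:budget}. As $V\setminus D$ is closed,
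\[
\pi(D)=\varepsilon\Lambda(D)\le\varepsilon\Lambda(V\setminus\{r\})\le\frac\varepsilon2L+P\enspace.
\]
For the analysis, apply Lemma~\ref{lem:prune} with $R=V^*$. The resulting forest has length at most $2\Lambda(V\setminus V^*)\le2P/\varepsilon$. Its vertex set is closed and thus contains $V\setminus D$. Adding two copies of the forest to $C^*$ and shortcutting gives a tour on $V\setminus D$ of length at most $L+4P/\varepsilon$. Hence
\[
\val(C_2)\le\Big(\frac32-\varepsilon\Big)\Big(L+\frac{4P}{\varepsilon}\Big)+\frac\varepsilon2L+P
=\Big(\frac32-\frac\varepsilon2\Big)L+\Big(\frac6\varepsilon-3\Big)P\enspace.
\]
Since $C^*$ defines a feasible solution of \eqref{eq:LP}, we also have $\val(C_1)\le\frac32L+\frac43P$. Giving weight $\varepsilon/36$ to $C_2$ and the rest to $C_1$ shows that the better cycle has value at most
\[
\Big(\frac32-\frac{\varepsilon^2}{72}\Big)L+\Big(\frac32-\frac{13\varepsilon}{108}\Big)P\le\Big(\frac32-\frac{\varepsilon^2}{72}\Big)(L+P)\enspace.\qedhere
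\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}\,(ii)]
Let $(x,y)$ be optimal for \eqref{eq:LP}, and put $L\coloneqq c^\top x$ and $P\coloneqq\pi^\top(1-y)$. For $\eta\in[0,2\varepsilon/3]$, let $V_\eta\coloneqq\{v\colon y_v\ge1-\eta\}$. There are at most $|V|$ distinct such sets. Run the TSP algorithm on each, and let $C_2$ be the output of least value.

The vector $x/(1-\eta)$ has value at least $2$ on every cut separating two vertices of $V_\eta$. By the parsimonious property~\cite{GB93,BGSW93}, the Held--Karp optimum on $V_\eta$ is therefore at most $L/(1-\eta)$. (If $|V_\eta|\le2$, the unique tour obeys this bound.) So the tour found on $V_\eta$ has length at most $\frac{3/2-\varepsilon}{1-\eta}L$.

Choose $\eta$ uniformly from its interval. The factor $\frac{3/2-\varepsilon}{1-\eta}$ is convex in $\eta$, with values $3/2-\varepsilon$ and $3/2$ at the endpoints, so its mean is at most $3/2-\varepsilon/2$. Also $\Prob[v\notin V_\eta]\le\frac{3}{2\varepsilon}(1-y_v)$. Hence
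\[
\val(C_2)\le\Big(\frac32-\frac\varepsilon2\Big)L+\frac{3}{2\varepsilon}P\enspace.
\]
With weight $\varepsilon/9$ on $C_2$ and the rest on $C_1$, the better cycle has value at most
\[
\Big(\frac32-\frac{\varepsilon^2}{18}\Big)L+\Big(\frac32-\frac{4\varepsilon}{27}\Big)P\le\Big(\frac32-\frac{\varepsilon^2}{18}\Big)(L+P)\enspace.\qedhere
\]
\end{proof}

\section{From degree counting to forests and parities}\label{sec:counting}

We now prove Lemma~\ref{lem:prune}, together with a companion statement on parities. Both rest on the degree count of~\cite{GW95}, with roots chosen after the growth as in~\cite{ABHK11}. That savings at inactive components can pay for parity correction is due to Alimi~\cite[Lemma 5.1]{Ali26}. We record these savings in $\sigma$ so that they can be added up over the rounds.

For $r\in R\subseteq V$, let $M_R$ consist of those edges of $M$ for which at least one of the two merged components was disjoint from $R$. For $F\subseteq M_R$, put
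\[
\cA(R,F)\coloneqq\{S\in\cL\colon S\cap R=\emptyset,\ d_F(S)>0\}\enspace.
\]

\begin{lemma}\label{lem:count}
Each tree of $(V,M_R)$ contains exactly one vertex of $R$. For $F\subseteq M_R$ and $\cA=\cA(R,F)$,
\begin{equation}\label{eq:count}
c(F)\le2\sum_{S\in\cA}\lambda_S+\sum_{S\in\cL}\mu_S\big(2\cdot\mathbf 1[S\in\cA]-d_F(S)\big)\enspace.
\end{equation}
\end{lemma}

\begin{proof}
Fix a moment of the growth procedure and contract each current component to a node. Call a node \emph{rooted} if it meets $R$. We claim that the edges of $M_R$ between nodes form a forest with exactly one rooted node in each tree.

To see this, follow the remaining merges. We maintain that $M_R$ connects the nodes inside each component disjoint from $R$, and that inside each other component, every tree has exactly one rooted node. A merge of two components disjoint from $R$ joins their trees. A merge of one such component with one that meets $R$ attaches a tree without a rooted node to a tree with one. If both components meet $R$, the edge is not in $M_R$. The final component $V$ meets $R$, so the claim holds. At the initial moment, it is the first assertion of the lemma.

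Orient each tree towards its rooted node. Every edge of $F$ between nodes is then the unique outgoing edge of a node in $\cA$. Hence the sum of $d_F(S)$ over the current components is at most twice the number of current components in $\cA$. Each $S\in\cL$ is a current component for a time span of $\lambda_S+\mu_S$, so integration over time gives
\[
\sum_{S\in\cL}(\lambda_S+\mu_S)\,d_F(S)\le2\sum_{S\in\cA}(\lambda_S+\mu_S)\enspace.
\]
By \eqref{eq:load}, $c(F)=\sum_{S\in\cL}\lambda_Sd_F(S)$, and \eqref{eq:count} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prune}]
Root each tree of $(V,M_R)$ at its vertex of $R$. Start with $(K,F)=(V,M_R)$. While there is a dead set $S$ with $S\cap R=\emptyset$ and $d_F(S)=1$, delete the remaining vertices of $S$ and their incident edges. Each step removes a vertex, and $K$ is always closed and contains $R$.

We check that the parent of every vertex in $K\setminus R$ stays in $K$. The set $S$ of a deletion step is disjoint from $R$, so it induces a subtree of $M_R$. As $S$ meets $K$, the edge from the top vertex of this subtree to its parent is in $F$. This is the only edge of $F$ leaving $S$, so no vertex of $K\setminus S$ has its parent in $S$. It follows that each tree of the final forest contains exactly one vertex of $R$.

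Now apply \eqref{eq:count} to the final $F$. If $\mu_S>0$, then $S$ is dead, so $S\in\cA$ implies $d_F(S)\ge2$. The coefficient of such a $\mu_S$ is therefore at most $0$, and it is at most $-1$ if $d_F(S)$ is odd. Thus $c(F)+\sigma(F)\le2\sum_{S\in\cA}\lambda_S$. Every $S\in\cA$ is contained in $V\setminus R$ but not in $V\setminus K$, which gives the claimed bound.
\end{proof}

\begin{lemma}\label{lem:parity}
Let $B$ be a multiset of edges and let $r\in R\subseteq V$. There is $I\subseteq M_R$ with $\odd(B+I)\subseteq R$ and
\[
c(I)\le\sigma(B)+2\sum_{S\in\cA(R,I)}\lambda_S\enspace.
\]
\end{lemma}

\begin{proof}
For each vertex of $\odd(B)\setminus R$, take its path to $R$ in $M_R$, and let $I$ be the symmetric difference of these paths. Then $\odd(B+I)\subseteq R$. Apply \eqref{eq:count} to $I$. The coefficient of $\mu_S$ is positive only if $S\cap R=\emptyset$ and $d_I(S)=1$, and then it equals $1$. For such a set, $d_{B+I}(S)$ is even, so $d_B(S)$ is odd and $\mu_S$ is counted in $\sigma(B)$.
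\end{proof}

\section{Proof of Lemma~\ref{lem:round}}\label{sec:round}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Fix $(x,y)$ and $i$. Write $K\coloneqq K_i$, $\bar K\coloneqq V\setminus K$, $B\coloneqq B_i$, and $\ymax(S)\coloneqq\max_{v\in S}y_v$. Split the sets of $\cL$ that do not contain $r$ into the family $\Lout$ of those contained in $\bar K$ and the family $\Lin$ of the others. Define
\[
X\coloneqq\sum_{S\in\Lin}\lambda_S\big(1-\ymax(S)\big)\qquad\text{and}\qquad Y\coloneqq\sum_{S\in\Lout}\lambda_S\,\ymax(S)\enspace.
\]
Let $\theta$ be uniform in $(0,1]$ and let $W_\theta\coloneqq\{v\colon y_v<\theta\}$. Then $r\notin W_\theta$, and $\Prob[S\subseteq W_\theta]=1-\ymax(S)$ for every nonempty $S$.

\smallskip\noindent\emph{Bounding $X$ and $Y$.}
By \eqref{eq:budget} and \eqref{eq:closed},
\begin{align}
X&\le\Exp\big[\Lambda(W_\theta\cup\bar K)-\Lambda(\bar K)\big]\le\Exp\big[\beta(W_\theta\cap K)\big]=\sum_{v\in K}\beta_v(1-y_v)\enspace,\label{eq:X}\\
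Y&=\Exp\big[\Lambda(\bar K)-\Lambda(\bar K\cap W_\theta)\big]\ge\Exp\big[\beta(\bar K\setminus W_\theta)\big]=\sum_{v\in\bar K}\beta_vy_v\enspace.\label{eq:Y}
\end{align}

\smallskip\noindent\emph{Bounding the forests.}
Sum the bounds of Lemma~\ref{lem:prune} for $F_0,\dots,F_i$. Since $\Lambda(V\setminus R_{j+1})=\Lambda(V\setminus K_j)-s_j$, the sum telescopes. Together with the subadditivity of $\sigma$, this gives
\[
c(B)+\sigma(B)\le2\Lambda(V\setminus\{r\})-2\Lambda(\bar K)-2\sum_{j<i}s_j=2\sum_{S\in\Lin}\lambda_S-2\sum_{j<i}s_j\enspace.
\]
On the other hand, \eqref{eq:load} and the cut constraints of \eqref{eq:LP} imply
\[
c^\top x\ge\sum_{S\in\Lin\cup\Lout}\lambda_S\,x(\delta(S))\ge2\sum_{S\in\Lin\cup\Lout}\lambda_S\,\ymax(S)=2\sum_{S\in\Lin}\lambda_S-2X+2Y\enspace.
\]
Therefore
\begin{equation}\label{eq:forests}
c(B)+\sigma(B)\le c^\top x+2X-2Y-2\sum_{j<i}s_j\enspace.
\end{equation}

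\smallskip\noindent\emph{Bounding the join.}
Let $I_\theta$ be given by Lemma~\ref{lem:parity} for $B$ and $R=V\setminus W_\theta$, and set
\[
z\coloneqq\tfrac12x+\Exp\big[\chi^{I_\theta}\big]\enspace.
\]
Whenever $S\subseteq W_\theta$, the numbers $d_B(S)$ and $d_{I_\theta}(S)$ have the same parity. So if $r\notin S$ and $d_B(S)$ is odd, then $z(\delta(S))\ge\ymax(S)+(1-\ymax(S))=1$. Hence $z$ is a fractional $\odd(B)$-join.

For $S\in\Lin\cup\Lout$, let $p_S$ be the probability that $S\subseteq W_\theta$ and $d_{I_\theta}(S)>0$. Then $p_S\le1-\ymax(S)$, and Lemma~\ref{lem:parity} gives
\[
c^\top z\le\tfrac12c^\top x+\sigma(B)+2X+2\sum_{S\in\Lout}\lambda_Sp_S\enspace.
\]
The last sum is returned to us as a discount. Indeed, for $S\in\Lout$ we have $d_B(S)=0$, so the event defining $p_S$ implies $d_{I_\theta}(S)\ge2$. Thus $z(\delta(S))\ge\ymax(S)+2p_S$. As $\ymax(S)+2p_S\le2$, we obtain
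\[
\sum_{S\in\Lout}\lambda_S\min\{z(\delta(S)),2\}\ge Y+2\sum_{S\in\Lout}\lambda_Sp_S\enspace.
\]
Lemma~\ref{lem:join} now yields
\begin{equation}\label{eq:joinbound}
c(J_i)\le\tfrac12c^\top x+\sigma(B)+2X-Y+2s_i\enspace.
\end{equation}

\smallskip\noindent\emph{Combining the bounds.}
Adding \eqref{eq:forests} and \eqref{eq:joinbound}, and then using \eqref{eq:X} and \eqref{eq:Y}, we get
\begin{align*}
a_i-2s_i+2\sum_{j<i}s_j&\le\frac32\,c^\top x+4X-3Y+\pi(\bar K)\\
&\le\frac32\,c^\top x+\sum_{v\in K}4\beta_v(1-y_v)+\sum_{v\in\bar K}(\pi_v-3\beta_vy_v)\ \le\ U\enspace.\qedhere
\end{align*}
\end{proof}

\end{document}
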